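\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}
\newcommand{\en}[1]{|#1|_{\E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}

\title{Sharp Spectral Stability of the Unnormalized Graph Laplacian\\ under Bounded Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
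A graph Laplacian with bandwidth $\eps$ is built on $n$ samples from an
$m$-dimensional manifold, and each sample is then moved arbitrarily by at most
$\delta$. For $\eps\asymp(\log n/n)^{1/(m+4)}$, Ageev and Aizenbud bounded the
resulting change by $O(\delta/\eps)$ for the first eigenvalues and by
$O(\sqrt{\delta/\eps})$ for the spectral projectors. We show that, in the worst
case, both changes have the exact order
\[
 \delta+\frac{\delta^2}{\eps^2}+\frac{\delta}{\eps\sqrt{n\eps^m}} .
\]
This holds for every $\delta\le\eps$ and for bandwidths down to a constant
multiple of the connectivity scale $(\log n/n)^{1/m}$, provided that the
derivative of the kernel profile has bounded variation. In particular, the
convergence rate $O(\eps)$ of the clean graph survives all such noise exactly
when $\delta=O(\eps^{3/2})$. For a profile that is only Lipschitz, both changes
are $o(\delta/\eps)$, and no better bound holds for all such profiles.
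\end{abstract}

\section{Introduction}

Spectral clustering \cite{vL}, Laplacian eigenmaps \cite{BN} and diffusion maps
\cite{CL} all represent a data set by the first eigenvectors of a graph
Laplacian. For samples from a manifold, these eigenvectors and their eigenvalues
converge to those of a weighted Laplace--Beltrami operator, and the rates are by
now well studied \cite{AV,BIK14,CGT,Divol,GLV}.

Measured points are rarely exact samples. Ageev and Aizenbud \cite{AA} consider
displacements of length at most $\delta$ that are otherwise arbitrary. At the
bandwidth $\eps\asymp(\log n/n)^{1/(m+4)}$, they prove that the first
eigenvalues move by $O(\delta/\eps)$ and the spectral projectors by
$O(\sqrt{\delta/\eps})$. They leave open whether either bound is sharp. We show
that neither is, and we find the true order.

\subsection{Setting and main results}

The clean points $x_1,\dots,x_n$ are i.i.d.\ on an $m$-dimensional manifold
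$\M\subset\R^d$, and the noisy points are $y_i=x_i+\delta_i$ with
$|\delta_i|\le\delta$. Let $\lambda_l,\wt\lambda_l$ be the $l$-th eigenvalues of
the two graph Laplacians, and let $P_l,\wt P_l$ project onto their first $l$
eigenvectors. Section~\ref{sec:setup} gives the definitions. Suppose that the
derivative of the kernel profile has bounded variation, as it does for every
piecewise $C^2$ Lipschitz profile. For $l\ge2$,
$C_1(\log n/n)^{1/m}\le\eps\to0$ and $0<\delta\le\eps$,
Theorems~\ref{thm:upper} and~\ref{thm:lower} show that, with probability tending
to one,
\begin{equation}\label{eq:headline}
 \sup_{|\delta_i|\le\delta}|\lambda_l-\wt\lambda_l|
 \;\asymp\;
 \sup_{|\delta_i|\le\delta}\|P_l-\wt P_l\|_{\mathrm{HS}}
 \;\asymp\;
 \delta+\frac{\delta^2}{\eps^2}+\frac{\delta}{\eps\sqrt{n\eps^m}} .
\end{equation}
The projector statement assumes, as in \cite{AA}, a gap after the $l$-th
continuum eigenvalue. Multiple eigenvalues are allowed, and the lower bounds
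hold for every manifold and density in our setting.

When $n\eps^{m+2}\ge1$, which includes the bandwidth of \cite{AA}, the last term
is at most $\delta$. The noisy eigenvalues and eigenvectors then converge to
their continuum limits at rate $O(\eps+\delta^2/\eps^2)$
(Corollary~\ref{cor:continuum}). So the rate $O(\eps)$ needs only
$\delta=O(\eps^{3/2})$, and this condition is necessary. The sufficient
conditions in \cite{AA} are $\delta=O(\eps^2)$ for eigenvalues and
$\delta=O(\eps^3)$ for eigenvectors. Since our bounds hold for all displacements
at once, the accuracy $\eps^3$ demanded of the denoiser in
\cite[Appendix~B]{AA} can likewise be relaxed to $\eps^{3/2}$.

For an arbitrary Lipschitz profile, Theorem~\ref{thm:upper} still bounds both
errors by $o(\delta/\eps)$ as $\delta/\eps\to0$.
Proposition~\ref{prop:rough} shows that this $o(\cdot)$ can be arbitrarily slow,
so \eqref{eq:headline} is false without some regularity hypothesis. We do not
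determine the exact order for each individual irregular profile.

\subsection{Idea of the proofs}

A single weight can change by order $\delta/\eps$, but the displacements cannot
change the weights independently of one another. To first order, moving $x_i$
changes the Dirichlet energy of a smooth function by a sum, over the neighbours
$x_j$, of an \emph{odd} function of $x_i-x_j$. This sum does not involve the
noise. It cancels up to a geometric error $\eps$ and a sampling error
$(n\eps^m)^{-1/2}$, whatever the direction of $\delta_i$. Multiplying by
$\delta/\eps$ gives the first and third terms of \eqref{eq:headline}, and the
Taylor remainder gives the second.

To use this cancellation for eigenvectors, we show that the solution of every
graph Poisson equation is close in energy to a function with two square
integrable derivatives. This yields an operator norm bound for the difference
of the inverses of the two graph Laplacians (Theorem~\ref{thm:inverse}), which
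controls eigenvalues and projectors at the same rate.

The three terms are attained by a dilation, by independent noise normal to
$\M$, and by noise adapted to the local fluctuations of the sample. In the third
case the eigenvectors fluctuate at the very order that we need to detect. We
choose displacements for which this effect has an explicit local form.

\subsection{Comparison with previous work}

Relative eigenvalue bounds of order $\delta/\eps$ were proved for
metric-measure Laplacians by Burago, Ivanov and Kurylev \cite{BIK19}, and were
extended by Divol \cite{Divol}. Our preliminary
estimate~\eqref{eq:relative} is of this kind. Garc\'ia Trillos, Sanz-Alonso and
Yang \cite{GSY} and Ageev and Aizenbud \cite{AA} bracket the noisy weights
between two clean kernels, which discards the cancellation above. The bandwidth
in \cite{AA} is the one at which the Lipschitz estimate of \cite{CGL} applies;
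we do not use that estimate. The experiments in \cite{AA} with
``steepest-descent'' noise show an error of order $\delta/\eps$ at fixed
expected degree. This agrees with the third term of \eqref{eq:headline},
although fixed degree lies outside our range, and it motivates our third
construction. The mechanism of the second construction, that noise adds to
squared distances, appears in the work of El Karoui \cite{EK}.

For clean samples, the idea of estimating the consistency error in a negative
Sobolev norm is due to Garc\'ia Trillos, Li and Venkatraman \cite{GLV}. Divol
\cite{Divol} obtains in this way the sampling error $(n\eps^m)^{-1/2}$ without
logarithms. Lemma~\ref{lem:clean} is a result of the same type, and we prove it
only to have it in the form we need. Interpolation between graph and manifold is
used in \cite{BIK14,CGT}. Smoothing at scale $\eps$, operator norm estimates and
correctors are tools from homogenization; see \cite{AV,PSSZ,ZP}.

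\subsection{Organization of the paper}

Sections~\ref{sec:setup} and~\ref{sec:results} contain the notation and the
statements. Section~\ref{sec:clean} studies the clean graph. The upper bounds
are proved in Section~\ref{sec:upper} and the lower bounds in
Section~\ref{sec:lower}. Appendix~\ref{app:rough} constructs the irregular
profile.

\section{Setup}\label{sec:setup}

Let $\M\subset\R^d$ be a smooth, compact, connected manifold of dimension
$m\ge1$ without boundary. We write $B(x,r)$ for its geodesic balls, $T_x$ for
its tangent spaces, $\Pi_x$ for the orthogonal projection onto $T_x$, and $dx$
for its volume measure. The points $x_1,\dots,x_n$, $n\ge2$, are i.i.d.\ with
law $\mu=\rho\,dx$, where $\rho\in C^{2,\vartheta}(\M)$ is positive, and
$\mu_n$ is their empirical measure. The displacements $\delta_i\in\R^d$ may
depend on the whole sample, but the bound $\delta$ is deterministic.

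The profile $\eta:[0,\infty)\to[0,\infty)$ is non-increasing and Lipschitz,
vanishes on $[1,\infty)$, and satisfies $\eta(1/2)>0$ and
$\int_{\R^m}\eta(|w|)\,dw=1$. These are the hypotheses (K1)--(K5) of \cite{AA}.
We set $\eta'=0$ where $\eta$ is not differentiable. On any Euclidean space put
$K(w)=\eta(|w|)$ and $\nabla K(w)=\eta'(|w|)w/|w|$, with $\nabla K(0)=0$, and
let $\sigma=\int_{\R^m}w_1^2K(w)\,dw$. Define
\[
 r_a(t)=\sup_{0<|s|\le2a,\ t+s\ge0}
 \Bigl|\frac{\eta(t+s)-\eta(t)}{s}-\eta'(t)\Bigr|,
 \qquad
 \varpi(a)=a+\int_0^\infty r_a(t)\,dt .
\]
The function $r_a$ is bounded uniformly in $a$, vanishes for $t>1+2a$, and
tends to zero almost everywhere as $a\to0$. Hence $\varpi(a)\to0$. Some results
also assume that
\begin{equation}
 \eta'\text{ agrees almost everywhere with a function of bounded variation.}
 \tag{BV}
\end{equation}
In that case $r_a(t)$ is, for almost every $t$, at most the variation of this
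function within distance $2a$ of $t$. Integrating in $t$ gives
$\varpi(a)\le Ca$.

We use the abbreviations
\[
 a=\frac\delta\eps,\qquad k=n\eps^m,\qquad \beta=\eps+k^{-1/2},\qquad
 R=a(\beta+a),\qquad \bar R=a\bigl(\beta+\varpi(a)\bigr).
\]
Thus $R$ is the right-hand side of \eqref{eq:headline}, and $\bar R\le CR$ under
(BV). Put $\zeta_{ij}=(x_i-x_j)/\eps$, $\xi_i=\delta_i/\eps$ and
$\partial_{ij}u=(u_i-u_j)/\eps$. The clean and noisy weights are
$\omega_{ij}=K(\zeta_{ij})$ and $\wt\omega_{ij}=K(\zeta_{ij}+\xi_i-\xi_j)$. With
$\ip uv=n^{-1}\sum_iu_iv_i$, the clean graph Laplacian and its energy are
\[
 (Lu)_i=\frac1{n\eps^{m+2}}\sum_j\omega_{ij}(u_i-u_j),
 \qquad
 \E(u,v)=\ip{Lu}v=\frac1{2nk}\sum_{i,j}\omega_{ij}\,\partial_{ij}u\,\partial_{ij}v ,
\]
and $\en v=\E(v,v)^{1/2}$. A function on $\M$ is identified with its vector of
values at the $x_i$ wherever a vector is required. Let
$\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $L$, let $P_l$ be the
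orthogonal projection onto any choice of its first $l$ eigenvectors, and let $T$
be its pseudo-inverse. Tildes denote the same objects for the weights
$\wt\omega_{ij}$.

The continuum operator is
$\Delta_\rho f=-\frac1{2\rho}\dv(\rho^2\nabla f)$. Its eigenvalues are
$0=\lambda_1^\M<\lambda_2^\M\le\cdots$, and we fix $L^2(\mu)$-orthonormal
eigenfunctions $f_1=1,f_2,\ldots\in C^2(\M)$. Write
$\gamma_l^\M=\lambda_{l+1}^\M-\lambda_l^\M$ and $\nu_j=\sigma\lambda_j^\M$. The
quadratic form of $\sigma\Delta_\rho$ is
$\E_0(F,G)=\frac\sigma2\int\rho^2\nabla F\cdot\nabla G\,dx$.

Throughout, we assume
\begin{equation}\label{eq:range}
 C_1(\log n/n)^{1/m}\le\eps\le c_1,\qquad 0<\delta\le\eps ,
\end{equation}
with $C_1$ large enough and $c_1$ small enough. All constants may depend on
$\M,\rho,\eta$, on the probability exponent $p$, and on the spectral index when
there is one. They never depend on $n$, $\eps$, $\delta$ or the displacements.

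\section{Main Results}\label{sec:results}

\subsection{Eigenvalue and eigenvector stability}

\begin{theorem}\label{thm:upper}
Fix $l,p\ge1$ and assume \eqref{eq:range}. With probability at least
$1-Cn^{-p}$, all displacements with $|\delta_i|\le\delta$ satisfy
\[
 |\lambda_l-\wt\lambda_l|\le C\bar R
 \qquad\text{and, if }\gamma_l^\M>0,\qquad
 \|P_l-\wt P_l\|_{\mathrm{HS}}\le C\bar R .
\]
Under \textup{(BV)}, one may replace $\bar R$ by $R$.
\end{theorem}

Theorem~\ref{thm:upper} is deduced from an estimate that involves no index.

\begin{theorem}\label{thm:inverse}
Fix $p\ge1$. There is $a_0>0$ such that, if \eqref{eq:range} holds and
$\delta\le a_0\eps$, then with probability at least $1-Cn^{-p}$ all
displacements with $|\delta_i|\le\delta$ satisfy
$\|T-\wt T\|_{\mathrm{op}}\le C\bar R$.
\end{theorem}

\begin{corollary}\label{cor:continuum}
Fix $l\ge2$, $p\ge1$ and assume \eqref{eq:range}. With probability at least
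$1-Cn^{-p}$ the following holds for all displacements with
$|\delta_i|\le\delta$. For every eigenvector $\wt u$ of $\wt L$ with eigenvalue
$\wt\lambda_l$ and $\|\wt u\|_n=1$, there is $f$ with
$\Delta_\rho f=\lambda_l^\M f$ and $\|f\|_{L^2(\mu)}=1$ such that
\[
 |\wt\lambda_l-\sigma\lambda_l^\M|+\|\wt u-f\|_n\le C\bigl(\beta+a\varpi(a)\bigr).
\]
Under \textup{(BV)}, the bound is $O(\eps+(n\eps^m)^{-1/2}+\delta^2/\eps^2)$.
\end{corollary}

\subsection{Sharpness}

\begin{theorem}\label{thm:lower}
Assume \textup{(BV)} and fix $l\ge2$. There is $c>0$, depending only on
$l,\M,\rho,\eta$, with the following property. Let $n\to\infty$ and $\eps\to0$
subject to \eqref{eq:range}. Then, with probability tending to one,
\begin{enumerate}
\item some displacements with $|\delta_i|\le\delta$ give
 $|\lambda_l-\wt\lambda_l|\ge cR$;
\item if $\gamma_l^\M>0$, some displacements with $|\delta_i|\le\delta$ give
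 $\|P_l-\wt P_l\|_{\mathrm{op}}\ge cR$.
\end{enumerate}
\end{theorem}

If $n\eps^{m+2}\ge1$, the clean eigenvalues and eigenvectors are within
$O(\eps)$ of their limits (Lemma~\ref{lem:clean}). Theorem~\ref{thm:lower}
therefore shows that the noisy ones can fail to be so as soon as
$\delta/\eps^{3/2}\to\infty$.

\begin{proposition}\label{prop:rough}
Let $\M$ be the unit circle with the uniform density, let $l\ge2$, and let
$h(a)>0$ tend to zero as $a\to0$. There are a profile $\eta$ as in
Section~\ref{sec:setup} and numbers $a_j\to0$ such that the following holds for
each $j$. If $n\to\infty$ and $\eps\to0$ subject to \eqref{eq:range}, and
$\delta=a_j\eps$, then with probability tending to one some displacements with
$|\delta_i|\le\delta$ give $|\lambda_l-\wt\lambda_l|\ge a_jh(a_j)$.
\end{proposition}

\section{Estimates for the Clean Graph}\label{sec:clean}

We first define one event $\Omega$, depending only on the clean points, on which
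all the upper bounds hold. Given $\Omega$, we compare $\E$ with $\E_0$
(Lemma~\ref{lem:consistency}). From this we deduce the regularity of $Tg$
(Proposition~\ref{prop:regularity}) and the convergence of the clean spectrum
(Lemma~\ref{lem:clean}). For $x,y\in\M$ we write $\zeta=(x-y)/\eps$ and
$\partial F=(F(x)-F(y))/\eps$.

\subsection{The high-probability event}

\begin{lemma}\label{lem:flat}
Let $g$ be a bounded Borel function that vanishes on $(3,\infty)$, and let $P$
be Lipschitz on the ball of radius $4$ in $\R^d$. If $x\in B(z,6\eps)$, then
\[
 \eps^{-m}\int g(|\zeta|)P(\zeta)\,d\mu(y)
 =\rho(z)\int_{T_z}g(|w|)P(w)\,dw+O(\eps).
\]
The constant depends on $g$ and $P$ only through $\sup|g|$, $\sup|P|$ and
$\operatorname{Lip}P$.
\end{lemma}

\begin{proof}
Near $x$, the manifold is a smooth graph $y=x+t+O(|t|^2)$ over $t\in T_x$, the
last term being normal. The map $t\mapsto t|y-x|/|t|$ has differential
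$\mathrm{Id}+O(|t|^2)$, so $w=-t|y-x|/(\eps|t|)$ is a coordinate. In this
coordinate $|\zeta|=|w|$ exactly, $\zeta=w+O(\eps)$, and
$d\mu=\eps^m(\rho(z)+O(\eps))\,dw$. Finally, $T_x$ is mapped onto $T_z$ by a
linear isometry within $O(\eps)$ of the identity.
\end{proof}

Fix a maximal $\eps/20$-separated set $\{z_\alpha\}\subset\M$, and put
$B_\alpha=B(z_\alpha,\eps/10)$ and $B_\alpha^*=B(z_\alpha,5\eps)$. We call the
$B_\alpha$ cells. There are $O(\eps^{-m})$ of them, and the $B_\alpha^*$ have
bounded overlap. Fix a smooth partition of unity $\phi_\alpha\ge0$ supported in
$B_\alpha$, with $|\nabla\phi_\alpha|\le C/\eps$ and
$\int\phi_\alpha\,d\mu\ge c\eps^m$. For a sequence indexed by the cells, set
$\|Y\|_s=(\eps^m\sum_\alpha|Y_\alpha|^s)^{1/s}$. We use the exponents
\[
 q=m+2,\qquad \bar q=2+4/m .
\]
They satisfy $1/q+1/\bar q=1/2$, and $H^1(\M)\subset L^{\bar q}(\M)$.

For a kernel $h(x,y)$, define
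\[
 h_n(x)=\eps^{-m}\int h(x,y)\,d\mu_n(y),\qquad
 \bar h(x)=\eps^{-m}\int h(x,y)\,d\mu(y).
\]
Let $h^\alpha$ be the vector-valued kernel whose components are
\begin{gather*}
 \mathbf 1_{B_\alpha}(x)K(\zeta)\zeta,\qquad
 \mathbf 1_{B_\alpha}(x)\nabla K(\zeta)\otimes\zeta\otimes\zeta,\qquad
 \mathbf 1_{B_\alpha}(x)r_a(|\zeta|),\\
 \phi_\alpha(x)\phi_\alpha(y),\qquad
 \phi_\alpha(x)\bigl(\phi_{\alpha'}(x)-\phi_{\alpha'}(y)\bigr)K(\zeta)\zeta ,
\end{gather*}
where $\alpha'$ runs over the boundedly many cells for which the last kernel is
not zero. Then $h^\alpha$ is bounded and vanishes outside
$B_\alpha^*\times B_\alpha^*$. Its sampling error is measured by
\[
 Y_\alpha=\Bigl(\eps^{-m}\int|h^\alpha_n-\bar h^\alpha|^2\,d\mu_n\Bigr)^{1/2}
 +\eps^{-m}\Bigl|\int\bar h^\alpha\,d(\mu_n-\mu)\Bigr| .
\]

\begin{lemma}\label{lem:event}
With probability at least $1-Cn^{-p}$, every cell contains between $ck$ and $Ck$
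sample points, and $\|Y\|_q\le C\beta$.
\end{lemma}

\begin{proof}
The counts follow from Chernoff's bound and $k\ge C_1^m\log n$. For the second
claim, replace $n\mu_n$ by a Poisson process of intensity $n\mu$. This process
has exactly $n$ points with probability at least $cn^{-1/2}$, so it suffices to
bound the Poisson failure probability by $Cn^{-p-1}$.

Let $s\ge1$ be an integer. For bounded $g$ supported in $B_\alpha^*$, the
variable $\eps^{-m}\int g\,d(\mu_n-\mu)$ has $2s$-th moment at most
$C_sk^{-s}$. This applies to the second term of $Y_\alpha$, and to
$Z(x)=|h_n^\alpha(x)-\bar h^\alpha(x)|$ at each fixed $x$. Let $N$ be the number
of points in $B_\alpha^*$. H\"older's inequality, the Mecke formula and
Cauchy--Schwarz give
\[
 \mathbb E\Bigl(\frac1k\sum_iZ(x_i)^2\Bigr)^s
 \le C\sup_x\mathbb E\Bigl[\Bigl(\frac{N+1}k\Bigr)^{s-1}
 \Bigl(Z(x)+\frac Ck\Bigr)^{2s}\Bigr]\le C_sk^{-s}.
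\]
So every moment of $\sqrt k\,Y_\alpha$ is bounded.

Put $S=\eps^m\sum_\alpha(\sqrt k\,Y_\alpha)^q$, so that $\mathbb ES\le C$. Split
the cells into boundedly many classes, within each of which the $B_\alpha^*$
are disjoint and hence the $Y_\alpha$ independent. Rosenthal's inequality gives
$\mathbb E|S-\mathbb ES|^{2s}\le C_s\eps^{ms}$. Since
$(1+\eps\sqrt k)^{2q}\ge(\eps^2k)^{m/(m+2)}=\eps^mn^{m/(m+2)}$,
\[
 \mathbb P\bigl(S>C+(1+\eps\sqrt k)^q\bigr)\le C_sn^{-sm/(m+2)} .
\]
Take $s$ large, and note that $\|Y\|_q=k^{-1/2}S^{1/q}$ and
$\beta=k^{-1/2}(1+\eps\sqrt k)$.
\end{proof}

Let $\Omega$ be the event of Lemma~\ref{lem:event}. \emph{Until the end of
Section~\ref{sec:upper} we work on $\Omega$.} The definition of $Y_\alpha$ then
gives
\begin{equation}\label{eq:double}
 \eps^{-2m}\Bigl|\iint h^\alpha\,d(\mu_n\otimes\mu_n-\mu\otimes\mu)\Bigr|
 +\eps^{-m}\Bigl|\int\phi_\alpha\,d(\mu_n-\mu)\Bigr|\le CY_\alpha .
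\end{equation}

\subsection{Interpolation and consistency}

For $v\in\R^n$, let $\bar v_\alpha$ be the mean of $v$ over the sample points in
$B_\alpha$, and set
\[
 \I v=\sum_\alpha\bar v_\alpha\phi_\alpha,\qquad
 D_\alpha(v)^2=\frac1{k^2}\sum_{x_i,x_j\in B_\alpha^*}(\partial_{ij}v)^2 .
\]
By Jensen's inequality, whenever $B_{\alpha'}\subset B_\alpha^*$,
\begin{equation}\label{eq:local}
 |\bar v_\alpha-\bar v_{\alpha'}|^2
 +\frac1k\sum_{x_i\in B_\alpha^*}(v_i-\bar v_\alpha)^2\le C\eps^2D_\alpha(v)^2 .
\end{equation}

\begin{lemma}\label{lem:energy}
We have $\lambda_2\ge c$, and every $v\in\R^n$ satisfies
\begin{gather}
 \|D(v)\|_2+\|\nabla\I v\|_{L^2}+\eps^{-1}\|v-\I v\|_n\le C\en v,\label{eq:interp}\\
 \|v\|_n\le C\eps\en v+C\|\I v\|_{L^2(\mu)} .\label{eq:norm}
\end{gather}
\end{lemma}

\begin{proof}
Sample points in intersecting cells are at distance at most $\eps/2$, so their
weight is at least $\eta(1/2)$. Two cells that meet $B_\alpha^*$ are joined by a
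chain of boundedly many cells in which consecutive cells intersect. Telescope
$v_i-v_j$ through one sample point in each intermediate cell, apply
Cauchy--Schwarz, and average over these points. This bounds $D_\alpha(v)^2$ by
$Ck^{-2}\sum\omega_{ij}(\partial_{ij}v)^2$, summed over the pairs in
$B(z_\alpha,C\eps)$. Summing over $\alpha$ gives $\|D(v)\|_2\le C\en v$.

On $B_\alpha$, \eqref{eq:local} gives
$|\I v-\bar v_\alpha|+\eps|\nabla\I v|\le C\eps D_\alpha(v)$. Together with
\eqref{eq:local}, this proves \eqref{eq:interp} and \eqref{eq:norm}. Applying
\eqref{eq:norm} to $v-\int\I v\,d\mu$ and using the Poincar\'e inequality on
$\M$ gives $\lambda_2\ge c$.
\end{proof}

For $F\in C^2(\M)$ define
\[
 F'_\alpha=\sup_{B_\alpha^*}|\nabla F|,\qquad
 F''_\alpha=\sup_{B_\alpha^*}\bigl(|\nabla F|+|\nabla^2F|\bigr),\qquad
 \|F\|_\sharp=\|F'\|_{\bar q}+\|F''\|_2 .
\]
If $x,x'\in B_\alpha$ and $|\zeta|\le3$, then
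\begin{equation}\label{eq:taylorF}
 |\partial F|\le CF'_\alpha|\zeta|,\qquad
 \partial F=\nabla F(x')\cdot\zeta+O(\eps F''_\alpha).
\end{equation}
In particular $\en F\le C\|F\|_\sharp$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
 \|F'Y+\eps F''\|_2\le C\beta\|F\|_\sharp .
\end{equation}

\begin{lemma}\label{lem:consistency}
For all $F\in C^2(\M)$ and $v\in\R^n$,
\[
 |\E(F,v)-\E_0(F,\I v)|\le C\beta\|F\|_\sharp\en v .
\]
\end{lemma}

\begin{proof}
Let $G=\I v$. We replace $v$ by $G$, then $\mu_n$ by $\mu$, and then the
nonlocal energy by $\E_0$.

\emph{Replacing $v$.} For $x_i\in B_\alpha$, \eqref{eq:taylorF} gives
\[
 \eps(LF)_i=\nabla F(x_i)\cdot\frac1k\sum_jK(\zeta_{ij})\zeta_{ij}+O(\eps F''_\alpha).
\]
The kernel $h=K(\zeta)\zeta$ is odd, so $\bar h=O(\eps)$ by
Lemma~\ref{lem:flat}. Hence $\eps\|LF\|_n\le C\|F'Y+\eps F''\|_2$. By
\eqref{eq:holder} and \eqref{eq:interp},
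$|\E(F,v-G)|\le C\beta\|F\|_\sharp\en v$.

\emph{Replacing $\mu_n$.} For a measure $\nu$, put
$\E_\nu=\frac12\eps^{-m}\iint K(\zeta)\,\partial F\,\partial G\,d\nu\,d\nu$, so
that $\E_{\mu_n}=\E(F,G)$. Insert $1=\sum_\alpha\phi_\alpha(x)$. In the term
$\alpha$, use \eqref{eq:taylorF} with $x'=z_\alpha$, and write
\[
 \partial G=\sum_{\alpha'}\frac{\bar v_{\alpha'}-\bar v_\alpha}{\eps}
 \bigl(\phi_{\alpha'}(x)-\phi_{\alpha'}(y)\bigr).
\]
The coefficients are $O(D_\alpha(v))$ by \eqref{eq:local}. So \eqref{eq:double}
gives
\[
 |\E_{\mu_n}-\E_\mu|\le C\eps^m\sum_\alpha(F'_\alpha Y_\alpha+\eps F''_\alpha)D_\alpha(v)
 \le C\beta\|F\|_\sharp\en v .
\]

\emph{Passing to $\E_0$.} Fix a finite atlas in which the metric $g$ is close to
the Euclidean one, and insert into $\E_\mu$ a subordinate smooth partition of
unity $\sum\kappa(x)=1$. In a chart write $x=y+\eps w$, so that
$\partial G=\int_0^1dG_{y+s\eps w}(w)\,ds$. For fixed $s$, change variables from
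$(x,y)$ to $(z,w)$, where $z=y+s\eps w$. The Jacobian is $\eps^m$, and only
bounded $w$ contribute. For $z\in B_\alpha$ we have
\[
 K(\zeta)=\eta(|w|_{g(z)})+O(\eps),\qquad \partial F=dF_z(w)+O(\eps F''_\alpha),
\]
and $\kappa(x)$ times the densities at $x$ and $y$ equals
$(\kappa\rho^2\det g)(z)+O(\eps)$. Moreover,
\[
 \int\eta(|w|_g)\,dF(w)\,dG(w)\sqrt{\det g}\,dw=\sigma\nabla F\cdot\nabla G .
\]
Summing over the charts gives
$\E_\mu=\E_0(F,G)+O(\eps\|F''\|_2\|\nabla G\|_{L^2})$, and \eqref{eq:interp}
completes the proof.
\end{proof}

\subsection{Poisson equations and the clean spectrum}

\begin{proposition}\label{prop:regularity}
For every $g\in\R^n$ with mean zero there is $F\in C^2(\M)$ with
\[
 \|F\|_\sharp\le C\|g\|_n,\qquad \en{Tg-F}\le C\beta\|g\|_n .
\]
\end{proposition}

\begin{proof}
Put $g^\flat=\sum_\alpha c_\alpha\phi_\alpha$, where
$c_\alpha=\ip g{\phi_\alpha}/\int\phi_\alpha\,d\mu$. Then
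$\int g^\flat\,d\mu=0$ and
$\|g^\flat\|_{L^2}\le C\|(c_\alpha)\|_2\le C\|g\|_n$. Since
$\I v=\bar v_\alpha+O(\eps D_\alpha(v))$ on $B_\alpha$, \eqref{eq:interp} gives
\begin{equation}\label{eq:flatg}
 \int g^\flat\,\I v\,d\mu=\ip g{\I v}+O(\eps\|g\|_n\en v)
 =\ip gv+O(\eps\|g\|_n\en v).
\end{equation}
Let $F^0$ be the mean-zero solution of $\sigma\Delta_\rho F^0=g^\flat$. Elliptic
regularity gives $\|F^0\|_{H^2}\le C\|g\|_n$. Define $F$ by mollifying each
$\kappa F^0$ at scale $\eps$ in its chart and summing. Then
$\|F-F^0\|_{H^1}\le C\eps\|F^0\|_{H^2}$. For $j=1,2$, the supremum of
$|\nabla^jF|$ on $B_\alpha^*$ is at most a constant times the average of
$\sum_{i\le j}|\nabla^iF^0|$ on $B(z_\alpha,C\eps)$. By Jensen's inequality,
bounded overlap and the Sobolev embedding,
\[
 \|F\|_\sharp\le C\bigl(\|F^0\|_{W^{1,\bar q}}+\|F^0\|_{H^2}\bigr)\le C\|g\|_n .
\]
Lemma~\ref{lem:consistency}, the bound on $F-F^0$ and \eqref{eq:flatg} now give
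\[
 \E(F,v)=\E_0(F^0,\I v)+O(\beta\|g\|_n\en v)=\E(Tg,v)+O(\beta\|g\|_n\en v).
\]
Take $v=Tg-F$.
\end{proof}

Write $\|v\|_{1,\E}^2=\|v\|_n^2+\en v^2$. A \emph{block} is a maximal set of
indices $j$ with the same value of $\nu_j$.

\begin{lemma}\label{lem:clean}
Let $J$ be the last index of a block, and let $\beta$ be small enough in terms
of $J$. Then $|\lambda_j-\nu_j|\le C\beta$ for $j\le J$, and
$\lambda_{J+1}\ge\nu_J+c$. There are vectors $\hat f_1,\dots,\hat f_J$ with
\[
 \|\hat f_j-f_j\|_{1,\E}\le C\beta,\qquad
 \ip{\hat f_i}{\hat f_j}=\mathbf 1_{i=j}+O(\beta),
\]
such that, for each block, the $\hat f_j$ with indices in the block span the
same space as the eigenvectors of $L$ with these indices.
\end{lemma}

\begin{proof}
By \eqref{eq:double},
$\int f_j\phi_\alpha\,d(\mu_n-\mu)=O(\eps^m(\eps+Y_\alpha))$. Multiplying by
$\bar v_\alpha$, summing, and using \eqref{eq:interp} and
Lemma~\ref{lem:consistency}, we get
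\begin{equation}\label{eq:quasi}
 \Bigl|\ip{f_j}v-\int f_j\,\I v\,d\mu\Bigr|+|\ip{(L-\nu_j)f_j}v|
 \le C_j\beta\|v\|_{1,\E} .
\end{equation}
Since $\I f_i=f_i+O(\eps)$, this shows that
$\ip{f_i}{f_j}=\mathbf 1_{i=j}+O(\beta)$. Expanding $\I v$ in the $f_j$ and
using \eqref{eq:norm} and \eqref{eq:interp} gives, with $C$ independent of $N$,
\begin{equation}\label{eq:tail}
 \|v\|_n^2\le C(\eps^2+\nu_{N+1}^{-1})\en v^2
 +C\sum_{j\le N}\Bigl(\int f_j\,\I v\,d\mu\Bigr)^2 .
\end{equation}
Fix $N>J$ with $C(\nu_J+1)/\nu_{N+1}\le1/2$. Let $\gamma\in(0,1]$ be at most a
third of every positive difference among $\nu_1,\dots,\nu_N$. For $j\le N$, let
$\hat f_j$ be the projection of $f_j$ onto the eigenvectors of $L$ with
eigenvalues in the window $[\nu_j-\gamma,\nu_j+\gamma]$. For an orthonormal
eigenbasis $u^i$ of $L$, \eqref{eq:quasi} implies
\[
 \sum_i\frac{(\lambda_i-\nu_j)^2}{1+\lambda_i}\ip{f_j}{u^i}^2\le C\beta^2 .
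\]
Outside the window $|\lambda_i-\nu_j|\ge c(1+\lambda_i)$, so
$\|\hat f_j-f_j\|_{1,\E}\le C\beta$.

Let $U$ be spanned by the eigenvectors with eigenvalues at most $\nu_J+\gamma$.
It contains $\hat f_1,\dots,\hat f_J$ and is orthogonal to
$\hat f_{J+1},\dots,\hat f_N$. If a unit vector of $U$ were orthogonal to
$\hat f_1,\dots,\hat f_J$, then \eqref{eq:tail} and \eqref{eq:quasi} would give
$1\le1/2+C\beta^2$, which is false. So $\hat f_1,\dots,\hat f_J$ is an almost
orthonormal basis of $U$. Hence $\lambda_{J+1}>\nu_J+\gamma$, and each window up
to $\nu_J$ contains exactly the eigenvalues whose indices lie in its block.
Finally, for $i\le J$ some $j$ in the block of $i$ has $|\ip{f_j}{u^i}|\ge c$,
and the last display gives $|\lambda_i-\nu_i|\le C\beta$.
\end{proof}

\section{Eigenvalue and Eigenvector Stability}\label{sec:upper}

We now add the noise. The perturbation of the energy is $O(a)$ on arbitrary
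vectors, but only $O(\bar R)$ on smooth functions
(Proposition~\ref{prop:cancel}). Together with
Proposition~\ref{prop:regularity}, these two facts give
Theorem~\ref{thm:inverse}.

\subsection{Cancellation at first order}

Define
\[
 \V(u,v)=\ip{(\wt L-L)u}v
 =\frac1{2nk}\sum_{i,j}(\wt\omega_{ij}-\omega_{ij})\,\partial_{ij}u\,\partial_{ij}v,
 \qquad
 \|\V u\|_*=\sup_{\en v\le1}|\V(u,v)| .
\]
Since $a\le1$, the difference $\wt\omega_{ij}-\omega_{ij}$ vanishes for
$|\zeta_{ij}|>3$, and it is always $O(a)$. By Cauchy--Schwarz and the bound on
$D$ in \eqref{eq:interp},
\begin{equation}\label{eq:relative}
 |\V(u,v)|\le C_0a\,\en u\en v .
\end{equation}
For $\zeta\ne0$ we have
$0\le|\zeta+h|-|\zeta|-\zeta\cdot h/|\zeta|\le|h|^2/(2|\zeta|)$. With the
definition of $r_a$ and $|\xi_i-\xi_j|\le2a$, this gives
\begin{equation}\label{eq:taylor}
 \wt\omega_{ij}-\omega_{ij}=\nabla K(\zeta_{ij})\cdot(\xi_i-\xi_j)+N_{ij},
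 \qquad
 |N_{ij}|\le Ca\min\Bigl\{1,\ r_a(|\zeta_{ij}|)+\frac a{|\zeta_{ij}|}\Bigr\},
\end{equation}
where $N_{ij}=0$ for $|\zeta_{ij}|>3$. Let $\V'$ be the part of $\V$ that comes
from the linear term. It also satisfies a bound of the form
\eqref{eq:relative}.

\begin{proposition}\label{prop:cancel}
Every $F\in C^2(\M)$ satisfies $|\V(F,F)|\le C\bar R\,\|F\|_\sharp^2$.
\end{proposition}

\begin{proof}
Because $\nabla K$ is odd,
\[
 \V'(F,F)=\frac1n\sum_i\xi_i\cdot
 \Bigl[\frac1k\sum_j\nabla K(\zeta_{ij})(\partial_{ij}F)^2\Bigr].
\]
Let $h=\nabla K(\zeta)\otimes\zeta\otimes\zeta$. For $x_i\in B_\alpha$,
\eqref{eq:taylorF} bounds the bracket by
$C(F'_\alpha)^2|h_n(x_i)|+C\eps F'_\alpha F''_\alpha$. The kernel $h$ is odd, so
$\bar h=O(\eps)$ by Lemma~\ref{lem:flat}. Using $|\xi_i|\le a$ and
\eqref{eq:holder},
\[
 |\V'(F,F)|\le Ca\,\eps^m\sum_\alpha F'_\alpha(F'_\alpha Y_\alpha+\eps F''_\alpha)
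 \le Ca\beta\|F\|_\sharp^2 .
\]
For the remainder, \eqref{eq:taylor} and \eqref{eq:taylorF} give
$|N_{ij}|(\partial_{ij}F)^2\le Ca(F'_\alpha)^2(r_a(|\zeta_{ij}|)+a)$. The kernel
$h=r_a(|\zeta|)$ has $\bar h\le C(\varpi(a)+\eps)$ by Lemma~\ref{lem:flat}.
Therefore
\[
 |(\V-\V')(F,F)|\le Ca\,\eps^m\sum_\alpha(F'_\alpha)^2\bigl(\varpi(a)+\eps+Y_\alpha\bigr)
 \le C\bar R\,\|F\|_\sharp^2 .\qedhere
\]
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Choose $a_0\le1$ with $C_0a_0\le1/2$. By \eqref{eq:relative},
$\frac12L\preceq\wt L\preceq\frac32L$. Both kernels therefore consist of the
constants, and $\wt T\preceq2T$. With $V=\wt L-L$, the resolvent identity on
mean-zero vectors gives
\[
 \wt T-T=-TVT+TV\wt TVT .
\]
Since $\ip{TVw}{Vw}=\|\V w\|_*^2$, it follows that for mean-zero $g,g'$, with
$w=Tg$ and $w'=Tg'$,
\begin{equation}\label{eq:resolvent}
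 \bigl|\ip{(\wt T-T)g}{g'}+\V(w,w')\bigr|\le2\|\V w\|_*\|\V w'\|_* .
\end{equation}
Take $g'=g$ with $\|g\|_n=1$. Then $\en w\le C$, because $\lambda_2\ge c$, so
the right-hand side is $O(a^2)$. Let $F$ be given by
Proposition~\ref{prop:regularity}. By Proposition~\ref{prop:cancel} and
\eqref{eq:relative},
\[
 \V(w,w)=\V(F,F)+\V(w-F,w+F)=O(\bar R)+O(a\beta).
\]
Thus $|\ip{(\wt T-T)g}g|\le C\bar R$. As $\wt T-T$ is symmetric and vanishes on
constants, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:clean}, $\lambda_l\le C$. If $a>a_0$, then $\bar R\ge a_0^2$,
and the claims follow from $|\lambda_l-\wt\lambda_l|\le C_0a\lambda_l$, a
consequence of \eqref{eq:relative}, and from
$\|P_l-\wt P_l\|_{\mathrm{HS}}\le\sqrt{2l}$. So let $a\le a_0$. Then
$\lambda_1=\wt\lambda_1=0$ and $P_1=\wt P_1$, and we may take $l\ge2$. Weyl's
inequality gives
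\[
 |\lambda_l-\wt\lambda_l|=\lambda_l\wt\lambda_l\,|\lambda_l^{-1}-\wt\lambda_l^{-1}|
 \le\tfrac32\lambda_l^2\,\|T-\wt T\|_{\mathrm{op}}\le C\bar R .
\]
For the projectors we use the Davis--Kahan theorem in the form of
\cite[Theorem~2]{YWS}. It states that the projections onto the top $r$
eigenvectors of symmetric matrices $A$ and $\wt A$ differ in Hilbert--Schmidt
norm by at most $2\sqrt{2r}\,\|A-\wt A\|_{\mathrm{op}}/\Gamma$, where $\Gamma>0$
is the gap between the $r$-th and $(r+1)$-st largest eigenvalues of $A$. Apply
it to $T$ and $\wt T$ with $r=l-1$. The two projections are $P_l-P_1$ and
$\wt P_l-P_1$. If $\gamma_l^\M>0$, then
$\Gamma=\lambda_l^{-1}-\lambda_{l+1}^{-1}\ge c$ by Lemma~\ref{lem:clean}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuum}]
Since $\bar R\le\beta+a\varpi(a)$, the eigenvalue bound follows from
Theorem~\ref{thm:upper} and Lemma~\ref{lem:clean}. Let $l_-,\dots,l_+$ be the
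block of $l$, and take $\wt u$ as the $l$-th vector of an eigenbasis of $\wt L$.
Theorem~\ref{thm:upper} at the indices $l_--1$ and $l_+$ places $\wt u$ within
$C\bar R$ of its projection onto the range of $P_{l_+}-P_{l_--1}$. By
Lemma~\ref{lem:clean}, this projection is a combination
$\sum_{j=l_-}^{l_+}c_j\hat f_j$ with bounded coefficients and
$\sum c_j^2=1+O(\beta+\bar R)$. If $\beta+\bar R$ is small, take for $f$ the
normalization of $\sum c_jf_j$. Otherwise the bound holds with $f=f_l$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section (BV) holds, $n\to\infty$ and $\eps\to0$. Hence $\beta\to0$ and
$\mathbb P(\Omega)\to1$. We may replace $\delta$ by $\min\{\delta,a_0\eps\}$ for
any fixed small $a_0$, since this changes $R$ by a bounded factor. Write
\[
 t_1=\delta,\qquad t_2=a^2,\qquad t_3=ak^{-1/2},\qquad R=t_1+t_2+t_3 .
\]
Proposition~\ref{prop:three} provides one family of displacements for each term.
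We prove it in Sections~\ref{sub:12} and~\ref{sub:3}, and deduce
Theorem~\ref{thm:lower} in Section~\ref{sub:lower}.

\begin{proposition}\label{prop:three}
Let $\chi:\M\to[0,1]$ be smooth and let $s\in\{1,2,3\}$. There is a form
$\Q_s(f,g)=\int Q_s(\nabla f,\nabla g)\,dx$, where $Q_s$ is a continuous
symmetric tensor field that vanishes outside $\operatorname{supp}\chi$ and is a
positive constant multiple of $\rho^2\,\mathrm{Id}$ in the interior of
$\{\chi=1\}$, with the following property. There are displacements with
$|\delta_i|\le\delta$ such that, for each fixed $J$ and with probability tending
to one, all $i,j\le J$ satisfy
\begin{equation}\label{eq:three}
 \bigl|\V(\hat f_i,\hat f_j)+t_s\Q_s(f_i,f_j)\bigr|+\|\V\hat f_i\|_*^2
 \le C\sum_{s'<s}t_{s'}+\bigl(Ca+o(1)\bigr)R .
\end{equation}
\end{proposition}

By polarization, it suffices to estimate $\V(\hat f,\hat f)$ and
$\|\V\hat f\|_*$ for one fixed combination $f=\sum c_jf_j$, with
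$\hat f=\sum c_j\hat f_j$. The displacements will not depend on $f$. Put
$v=\hat f-f$. On $\Omega$ we have $\en v\le C\beta$ and $\|L\hat f\|_n\le C$.

We will use a standard variance bound for $U$-statistics. Let $h_{ij}$ be a
function of the $i$-th and $j$-th of $n$ i.i.d.\ variables, which include the
sample points. If $|h_{ij}|\le M$ and $h_{ij}=0$ for $|\zeta_{ij}|>3$, then only
pairs with a common index are correlated, and
\begin{equation}\label{eq:variance}
 \operatorname{Var}\Bigl(\frac1{nk}\sum_{i\ne j}h_{ij}\Bigr)
 \le CM^2\Bigl(\frac1n+\frac1{nk}\Bigr)\le\frac{CM^2}n .
\end{equation}

\subsection{Dilation and normal noise}\label{sub:12}

\begin{proof}[Proof of Proposition~\ref{prop:three} for $s=1,2$]
In both constructions we will have
\begin{equation}\label{eq:small}
 |\wt\omega_{ij}-\omega_{ij}|\,|\zeta_{ij}|\le C(\delta+a^2)\le CR .
\end{equation}
By Cauchy--Schwarz and \eqref{eq:interp}, this gives $\|\V f\|_*\le CR$. With
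\eqref{eq:relative} it follows that $\|\V\hat f\|_*\le CR$ and
$\V(\hat f,\hat f)=\V(f,f)+O(\beta R)$. Note that $R^2\le CaR$. By
\eqref{eq:variance}, $\V(f,f)$ differs from its expectation by
$O_{\mathbb P}(R/\sqrt n)$. So it remains to check \eqref{eq:small} and to
compute $\mathbb E\V(f,f)$.

\emph{Dilation.} Let $\Phi(x)=\chi(x)x$ and $\delta_i=c_*\delta\,\Phi(x_i)$,
where $c_*=1/\max_\M|x|$. For $|\zeta_{ij}|\le3$,
\[
 \xi_i-\xi_j=c_*\delta\bigl(d\Phi_{x_i}\Pi_{x_i}\zeta_{ij}+O(\eps)\bigr)=O(\delta).
\]
Hence \eqref{eq:small} holds, and \eqref{eq:taylor} holds with $C\delta$ in
place of $a$. By Lemma~\ref{lem:flat},
\[
 \mathbb E\V(f,f)=\frac{c_*\delta}2\int_\M\rho^2
 \int_{T_x}\bigl(\nabla K(w)\cdot d\Phi_xw\bigr)(\nabla f\cdot w)^2\,dw\,dx+o(\delta).
\]
Define $\Q_1$ so that the main term is $-\delta\,\Q_1(f,f)$. In the interior of
$\{\chi=1\}$ we have $d\Phi_xw=w$, and integration by parts shows that the inner
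integral is $-(m+2)\sigma|\nabla f|^2$.

\emph{Normal noise.} Since $\M$ is compact and has no boundary, $d>m$. Given the
sample, choose independent unit vectors $\mathbf n_i$, uniformly in the normal
spaces at the $x_i$, and put $\delta_i=\delta\chi(x_i)\mathbf n_i$. Write
$t=|\zeta_{ij}|\le3$ and $\tau=|\xi_i-\xi_j|^2\le4a^2$. Both
$(x_i-x_j)\cdot\mathbf n_i$ and $(x_i-x_j)\cdot\mathbf n_j$ are
$O(|x_i-x_j|^2)$. So $|\zeta_{ij}+\xi_i-\xi_j|^2=t^2+\tau+O(\delta t^2)$, and
\[
 \wt\omega_{ij}=\eta(t+b)+O(\delta),\qquad b=\sqrt{t^2+\tau}-t .
\]
We have $0\le b\le\min\{2a,\tau/(2t)\}$, which gives \eqref{eq:small}. Also
$\tau/(2t)-b=b^2/(2t)\le Ca^3/t^2$, so
\[
 t^2\Bigl|\wt\omega_{ij}-\omega_{ij}-\frac{\eta'(t)}{2t}\,\tau\Bigr|
 \le C\bigl(\delta+a^2r_a(t)+a^3\bigr).
\]
Given the sample, the mean of $\tau$ is $a^2(\chi(x_i)^2+\chi(x_j)^2)$.
Integration by parts gives
$\int_{\R^m}\eta'(|w|)(e\cdot w)^2|w|^{-1}dw=-|e|^2$. Lemma~\ref{lem:flat} and
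$\varpi(a)\le Ca$ now yield
\[
 \mathbb E\V(f,f)=-\frac{a^2}2\int\chi^2\rho^2|\nabla f|^2\,dx+O(\delta+a^3).
\]
So we take $Q_2=\frac12\chi^2\rho^2\,\mathrm{Id}$.
\end{proof}

\subsection{Noise adapted to the sample}\label{sub:3}

For $s=3$ the cross term $\V(f,v)$ can be as large as the main term. We first
construct, in flat space, a displacement field $b$ whose first-order effect on
linear functions is the nonlocal Laplacian of a compactly supported corrector
$\psi$. This will allow us to remove the cross term.

On $\R^m$, put $K_e(w)=(e\cdot w)K(w)$ and $K_{ee}(w)=(e\cdot w)^2K(w)$. Fix a
nonzero smooth radial function $\Theta$ supported in the unit ball. Define
\begin{gather*}
 \varphi=\Delta\Theta,\qquad b=\nabla(\Theta-K*\Theta),\qquad
 \psi_e=-e\cdot b-K_e*\varphi,\\
 G_e=K_{ee}-K*K_{ee}+2K_e*K_e .
\end{gather*}
Let $H$ be the field of symmetric matrices with $H(e,e)=-G_e*\varphi$. The
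fields $b$, $\psi_e$ and $H$ are smooth. The first two are supported in the ball
of radius $2$ and the third in the ball of radius $3$, and $\int H=0$. All the
constructions commute with orthogonal maps, so they make sense on each $T_z$.

\begin{lemma}\label{lem:corrector}
For all $t,e\in\R^m$, with $\Delta_wb=b(t)-b(t-w)$ and
$\Delta_w\psi_e=\psi_e(t)-\psi_e(t-w)$,
\begin{align}
 \int\bigl[(\nabla K(w)\cdot\Delta_wb)(e\cdot w)-K(w)\Delta_w\psi_e\bigr]dw&=0,
 \label{eq:id1}\\
 \int\bigl[(\nabla K(w)\cdot\Delta_wb)(e\cdot w)-2K(w)\Delta_w\psi_e\bigr](e\cdot w)\,dw
 &=H(t)(e,e).\label{eq:id2}
\end{align}
Moreover, $\tr H$ is not identically zero.
\end{lemma}

\begin{proof}
We use $\dv b=\varphi-K*\varphi$, $(e\cdot w)\nabla K=\nabla K_e-Ke$ and
$(e\cdot w)^2\nabla K=\nabla K_{ee}-2K_ee$. The first term of \eqref{eq:id1}
integrates to
\[
 -e\cdot b+K*(e\cdot b)-K_e*\dv b=\psi_e-K*\psi_e ,
\]
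which proves \eqref{eq:id1}. In \eqref{eq:id2}, the parts containing $b(t)$ and
$\psi_e(t)$ are odd in $w$. The other parts integrate to
\[
 -K_{ee}*\dv b+2K_e*(e\cdot b)+2K_e*\psi_e=-G_e*\varphi .
\]
Let $G$ be the sum of $G_e$ over an orthonormal basis. Then
\[
 G(t)=|t|^2K(t)+\int K(w)K(t-w)\bigl[2w\cdot(t-w)-|w|^2\bigr]dw .
\]
Let $\varrho$ be the radius of the support of $K$, and take $|t|$ slightly less
than $2\varrho$. Then $K(t)=0$. The product $K(w)K(t-w)$ is positive on a
nonempty open set, on which both $w$ and $t-w$ are close to $t/2$. There the
bracket is close to $\varrho^2$, so $G(t)>0$. Thus $G$ and $\varphi$ are nonzero
and compactly supported. Their Fourier transforms are analytic, and so
$\tr H=-G*\varphi\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three} for $s=3$]
For $z\in\M$ and $x\in B(z,6\eps)$, let $b^z(x)$, $\psi^z(x)$ and $H^z(x)$ be
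the values of $b$, $\psi_{\nabla f(z)}$ and $H$ at $\Pi_z(x-z)/\eps\in T_z$.
Extend these functions by zero. Define
\begin{gather*}
 S^z=\sqrt k\,\eps^{-m}\int H^z\,d(\mu_n-\mu),\qquad
 \theta(z)=-\chi(z)\rho(z)^{1/2}\sign(\tr S^z),\\
 \xi_i=c_*a\,\eps^{-m}\int_\M\theta(z)\,b^z(x_i)\,dz ,
\end{gather*}
where the constant $c_*>0$ is small enough that $|\xi_i|\le a$. By
\eqref{eq:relative}, $\|\V\hat f\|_*^2\le Ca^2=Ct_2$. We estimate
$\V(\hat f,\hat f)$ in four steps.

\emph{Linearization.} Use \eqref{eq:taylor} and
$(\partial_{ij}\hat f)^2\le2(\partial_{ij}f)^2+2(\partial_{ij}v)^2$. With
\eqref{eq:interp}, Lemma~\ref{lem:flat}, \eqref{eq:variance} and (BV), this gives
\[
 |(\V-\V')(\hat f,\hat f)|
 \le Ca^2+\frac{Ca}{nk}\sum_{i\ne j}r_a(|\zeta_{ij}|)+Ca\beta^2
 \le C(\delta+a^2)+o_{\mathbb P}(R).
\]
Here we used $n^{-1/2}=o(k^{-1/2})$. Also $|\V'(v,v)|\le Ca\beta^2=o(R)$.

\emph{Subtracting the corrector.} Put
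$\Psi=\eps^{1-m}\int\theta(z)\psi^z\,dz$. Then $|\Psi|\le C\eps$, so
$\E(\Psi,\hat f)=\ip\Psi{L\hat f}=O(\eps)$. Define the kernels
\begin{align*}
 g^z(x,y)&=\nabla K(\zeta)\cdot\bigl(b^z(x)-b^z(y)\bigr)\,\partial f
 -K(\zeta)\bigl(\psi^z(x)-\psi^z(y)\bigr),\\
 h^z(x,y)&=\bigl[g^z(x,y)-K(\zeta)\bigl(\psi^z(x)-\psi^z(y)\bigr)\bigr]\,\partial f .
\end{align*}
Both are bounded and supported in $B(z,4\eps)^2$. The first is antisymmetric and
the second is symmetric. Since $\V'$ is linear in the displacements,
\begin{equation}\label{eq:split}
 \frac{\V'(f,f)+2\V'(f,v)}{c_*a}-2\E(\Psi,\hat f)
 =\int\theta(z)\,(U^z+2W^z)\,dz ,
\end{equation}
where
\[
 U^z=\frac1{2k^2}\sum_{i,j}h^z(x_i,x_j),\qquad
 W^z=\frac1{2k^2}\sum_{i,j}g^z(x_i,x_j)\,\partial_{ij}v .
\]
On the supports, $\partial f=\nabla f(z)\cdot\zeta+O(\eps)$, and the argument of
$b$ and $\psi$ at $y$ is their argument at $x$ minus $\Pi_z\zeta$. So
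Lemmas~\ref{lem:flat} and~\ref{lem:corrector} give, with $e=\nabla f(z)$,
\begin{equation}\label{eq:means}
 \bar g^z(x)=O(\eps),\qquad \bar h^z(x)=\rho(z)H^z(x)(e,e)+O(\eps).
\end{equation}

\emph{The cross term.} For $z\in B_\alpha$, antisymmetry and \eqref{eq:local}
give
\[
 |W^z|=\Bigl|\frac1k\sum_ig^z_n(x_i)\,\frac{v_i-\bar v_\alpha}\eps\Bigr|
 \le CD_\alpha(v)\Bigl(\frac1k\sum_ig_n^z(x_i)^2\Bigr)^{1/2}.
\]
Given $x_i$, the variable $g_n^z(x_i)$ has mean $O(\eps)$ by \eqref{eq:means},
and variance $O(1/k)$. It vanishes unless $x_i\in B(z,4\eps)$. Hence
$k^{-1}\sum_ig_n^z(x_i)^2$ has expectation $O(\beta^2)$. Since
$\|D(v)\|_2\le C\beta$ on $\Omega$, Cauchy--Schwarz gives
$\int|W^z|\,dz=O_{\mathbb P}(\beta^2)$.

\emph{The main term.} We have the Hoeffding decomposition
\[
 U^z=\frac{\eps^{-m}}2\int\bar h^z\,d\mu+\eps^{-m}\int\bar h^z\,d(\mu_n-\mu)
 +\frac{\eps^{-2m}}2\iint h^z\,d(\mu_n-\mu)^{\otimes2}.
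\]
The first term is deterministic, and it is $O(\eps)$ by \eqref{eq:means} and
$\int H=0$. The second is $k^{-1/2}\rho(z)S^z(e,e)$, up to an error whose
$L^2(\mathbb P)$ norm is $O(\eps k^{-1/2})$. The third is degenerate. Its
off-diagonal part has $L^2(\mathbb P)$ norm at most
$C\eps^{-2m}n^{-1}\|h^z\|_{L^2(\mu\otimes\mu)}\le C/k$, and its diagonal part is
$O(1/k)$ because $h^z(x,x)=0$. Inserting the estimates so far into
\eqref{eq:split}, we obtain
\begin{equation}\label{eq:main}
 \V(\hat f,\hat f)=-c_*t_3\int\chi\rho^{3/2}\sign(\tr S^z)\,S^z(\nabla f,\nabla f)\,dz
 +O(\delta+a^2)+o_{\mathbb P}(R).
\end{equation}

The tensor $S^z$ is a sum of i.i.d.\ centred terms of size $O(k^{-1/2})$, and
its fourth moments are bounded uniformly in $z$ and $n$. By the central limit
theorem it converges in law to a centred Gaussian tensor $S$ with covariance
$\rho(z)\int H\otimes H$. The law of $S$ is invariant under orthogonal maps, and
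$\tr S$ is nondegenerate by Lemma~\ref{lem:corrector}. Therefore
\[
 \mathbb E[\sign(\tr S)S]=\frac{\mathbb E|\tr S|}m\,\mathrm{Id}
 =c_H\,\rho(z)^{1/2}\,\mathrm{Id},
 \qquad c_H=\frac{\sqrt{2/\pi}}m\,\|\tr H\|_{L^2}>0 .
\]
For $z\ne z'$, the covariance of $S^z$ and $S^{z'}$ is eventually $O(\eps^m)$,
so their joint Gaussian limit has independent components. Dominated convergence
on $\M$ and on $\M\times\M$ now shows that the integral in \eqref{eq:main} has
mean tending to $c_H\int\chi\rho^2|\nabla f|^2\,dz$ and variance tending to
zero. This proves \eqref{eq:three} with $Q_3=c_*c_H\chi\rho^2\,\mathrm{Id}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sub:lower}

\begin{proof}
Let $\mathsf e$ be the supremum, over the allowed displacements, of either of
the two errors. We show that, with probability tending to one,
\begin{equation}\label{eq:induct}
 t_s\le C\mathsf e+C\sum_{s'<s}t_{s'}+\bigl(Ca+o(1)\bigr)R,\qquad s=1,2,3 .
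\end{equation}
Substituting these inequalities successively gives
$R\le C\mathsf e+(Ca+o(1))R$. For $a\le a_0$ small the last term is absorbed,
and the theorem follows.

\emph{Eigenvalues.} Take $\chi=1$, so that $\Q_s$ is a positive multiple of
$\E_0$, and let $J$ end the block of $l$. We have
$\E(\hat f_i,\hat f_j)=\E_0(f_i,f_j)+O(\beta)$ by Lemma~\ref{lem:clean}, and
$\E_0$ is positive definite on the span of $f_2,\dots,f_J$. Let $E_s$ be the
right-hand side of \eqref{eq:three}. Then
\[
 \V(u,u)\le-(ct_s-CE_s)\,\E(u,u)\qquad\text{for all $u$ in the range of }P_J .
\]
Testing the min--max formula for $\wt\lambda_l$ on the range of $P_l$ gives
$\lambda_l-\wt\lambda_l\ge(ct_s-CE_s)\lambda_l$. As $\lambda_l\ge c$, this is
\eqref{eq:induct}.

\emph{Projectors.} Let $X$ be the span of $f_1,\dots,f_l$. The $L^\infty$ and
$L^2$ norms are equivalent on $X$, so no nonzero element of $X$ is supported in
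a sufficiently small ball. Choose such a ball centred at a point $z_0$ with
$f_2(z_0)\ne0$, and let $\chi$ be supported in it and equal to $1$ near $z_0$.
The distribution $\Q_s(f_2,\cdot)$ is supported in the ball. It is nonzero,
because near $z_0$ it is a positive multiple of $f_2\,d\mu$.

Suppose that $\Q_s(f_2,f_j)=0$ for all $j>l$. The eigenfunctions span a dense
subspace of $H^1(\M)$, so the distribution would equal $h\,d\mu$ with
$h=\sum_{j\le l}\Q_s(f_2,f_j)f_j\in X$. This contradicts the choice of the ball.
Hence $\Q_s(f_2,f_j)\ne0$ for some $j>l$ that does not depend on $n$.

Put $g=L\hat f_2$ and $g'=L\hat f_j$. These vectors have mean zero and bounded
norm. Since $\gamma_l^\M>0$, Lemma~\ref{lem:clean} gives $P_lg=g$ and
$P_lg'=0$. Thus $\ip{Tg}{g'}=0$. Because $\wt T$ commutes with $\wt P_l$ and has
bounded norm,
\[
 |\ip{\wt Tg}{g'}|=\bigl|\ip{[\wt T,P_l-\wt P_l]\,g}{g'}\bigr|
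 \le C\|P_l-\wt P_l\|_{\mathrm{op}} .
\]
Now \eqref{eq:resolvent} gives
\[
 |\V(\hat f_2,\hat f_j)|\le C\|P_l-\wt P_l\|_{\mathrm{op}}
 +2\|\V\hat f_2\|_*\|\V\hat f_j\|_* ,
\]
and \eqref{eq:three} yields \eqref{eq:induct}.
\end{proof}

\appendix
\section{A Lipschitz Profile with Slow Stability}\label{app:rough}

The profile below oscillates at a sequence of scales, and the noise makes the
density of the points oscillate at one of them.

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
Choose $a_j>0$ with $a_{j+1}\le a_j/2$ and $a_j+h(a_j)\le4^{-j}$. For
$0\le w\le1$, set
\[
 \eta(w)=c_0\int_w^1\Bigl(1-\sum_{i\ge1}2^{-i-1}\sin(t/a_i)\Bigr)dt ,
\]
where $c_0$ normalizes the mass, and let $\eta=0$ on $[1,\infty)$. The integrand
lies in $[1/2,3/2]$, so $\eta$ satisfies the hypotheses of
Section~\ref{sec:setup}.

Fix $a=a_j$. The map $u\mapsto s=u+a\sin(u/a)$ is a homeomorphism of $\R$.
Define $g(s)=u-s$, which is continuous, $2\pi a$-periodic and bounded by $a$.
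Move the point with angle $\theta\in[0,2\pi)$ by $\eps g(\theta/\eps)$ along the
oriented unit tangent, and write $s_i=\theta_i/\eps$. For neighbouring points
that do not lie on opposite sides of $\theta=0$,
\[
 |\zeta_{ii'}+\xi_i-\xi_{i'}|=|s_i+g(s_i)-s_{i'}-g(s_{i'})|+O(\eps).
\]
The other neighbouring pairs contribute $O(\eps)$ to $\mathbb E\V(f,f)$. By
\eqref{eq:variance}, \eqref{eq:relative} and Lemma~\ref{lem:clean}, for each
finite combination $f$ of eigenfunctions, $\V(\hat f,\hat f)$ converges in
probability to $(\Sigma/\sigma)\,\E_0(f,f)$, where
\[
 \Sigma=\frac1{2\pi a}\int_0^{2\pi a}\!\!\int_\R
 \bigl[K(s+g(s)-t-g(t))-K(s-t)\bigr](s-t)^2\,dt\,ds .
\]
In the first term, change variables to $u=s+g(s)$ and $w=u-t-g(t)$. With
$A=u/a$ and $B=(u-w)/a$, the Jacobian is $(1+\cos A)(1+\cos B)$, and
$s-t=w+a(\sin A-\sin B)$. Averaging over $u$ gives
\[
 \Sigma=\int_\R K(w)\Bigl[\tfrac12w^2\cos(w/a)+2aw\sin(w/a)\Bigr]dw+O(a^2).
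\]
Since $w\eta(w)$ is Lipschitz, integration by parts reduces this to
\[
 \Sigma=-a\int_0^1w^2\eta'(w)\sin(w/a)\,dw+O(a^2)
 =-\frac{c_0}6\,2^{-j-1}a_j+O(a_j^2).
\]
In the last step we used $|a_i^{-1}-a_j^{-1}|\ge(2a_j)^{-1}$ for $i\ne j$, so
that only the $j$-th frequency contributes at first order. The constants in the
error terms do not depend on $j$. Hence $\Sigma\le-c2^{-j}a_j$ for large $j$.
The min--max argument of Section~\ref{sub:lower} then gives
$\lambda_l-\wt\lambda_l\ge c2^{-j}a_j$ with probability tending to one. This
exceeds $a_jh(a_j)$ for large $j$, and we discard the finitely many other terms
of the sequence.
\end{proof}

\end{document}
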